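# Differential operators on nilpotent cones

Claude

*Autonomous unpublished manuscript*

## Introduction

This paper concerns the ring of differential operators on the cone $\mathcal N$ of nilpotent elements of a complex simple Lie algebra $\mathfrak g$. On a smooth connected affine variety, every non-zero function is sent to $1$ by some differential operator. An irreducible affine variety $Y$ with this property is called *$D$-simple*, and $Y$ is $D$-simple whenever the ring $D(Y)$ is simple. We show that $\mathcal N$ is $D$-simple for only finitely many $\mathfrak g$. For example, when $n\ge6$, every differential operator on the variety of nilpotent $n\times n$ matrices preserves the ideal of the subvariety $\{x^{n-2}=0\}$.

The subject starts with the cubic cone of [B-G-G], which is not $D$-simple. Finite quotient singularities [Ka], toric varieties [Mu], the classical rings of invariants [L-S1] and the basic affine space [L-S2] are $D$-simple. Levasseur and Stafford [L-S1] asked whether rational singularities suffice. Mallory [Ma] showed that they do not, using cones over Fano manifolds whose tangent bundle is not big (see also [Hs]).

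For symplectic singularities, the results known to us are all positive. Apart from finite quotients, the basic example is the closure of a minimal nilpotent orbit. There Astashkevich and Brylinski [A-B] found differential operators which lower the degree, and expressed the equivariant star product in terms of them.

Let $\mathfrak g$ be of type
$$A_l\ (l\ge5),\qquad B_l\ (l\ge6),\qquad C_l\ (l\ge7)\qquad\text{or}\qquad D_l\ (l\ge8).\tag{0.1}$$
We prove that:

- the $D(\mathcal N)$-module $\mathcal O(\mathcal N)$ has infinite length, and $D(\mathcal N)$ has infinitely many two-sided ideals,
- there are functions on $\mathcal N$ with no Bernstein–Sato polynomial,
- $\mathcal N$ is not the quotient of a smooth connected affine variety by a reductive group,
- no central reduction of $U(\mathfrak g)$ gives a star product of the form found in [A-B].

In types $A_1$ and $A_2$ the cone is $D$-simple. We do not decide the remaining nineteen simple Lie algebras, which include the exceptional ones (see Remark 4.5).

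The paper is organized as follows.

In **Section 1** we reduce the problem to showing that a transverse slice carries no differential operator of negative degree.

In **Section 2** we describe a four-dimensional slice in each classical type. An open part of it has an étale cover by an open subset of $\mathbb C^4$. The equations of these slices are known; see [S-S, Mn, M-V] for type $A$ and [Ja] for the other types. We derive them in the form we need.

**Section 3** contains the new argument. We identify $\mathbb C^4$ with the space of $2\times2$ matrices and write the symbol of an operator in the left-invariant frame of $GL_2$. A pole of order $m$ along $\det=0$ then forces a binary form to vanish to order at least $m/3$ at every $N$-th root of unity. Here $N$ grows with the rank, and the result follows by counting zeros.

In **Section 4** we state the main theorem and draw its consequences.

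## 1. Preliminary

#### Notations

Varieties are over $\mathbb C$. For an affine variety $Y$, we denote by $D(Y)$ the ring of differential operators of $\mathcal O(Y)$ in the sense of Grothendieck. Such operators restrict to open subsets and pull back uniquely by étale maps.

A *cone* is an irreducible affine variety $X$ of positive dimension with a grading $R=\mathcal O(X)=\bigoplus_{i\ge0}R_i$ such that $R_0=\mathbb C$. Its vertex is denoted by $0$. An operator has *degree* $d$ if it sends each $R_i$ to $R_{i+d}$. We shall consider the condition:
$$\text{every differential operator on $X$ of negative degree is zero.}\tag{1.1}$$

#### Stable ideals

**Proposition 1.1.** *Let $X$ be a cone satisfying (1.1), let $Y$ be an irreducible affine variety and let $e\in Y$. Assume given an isomorphism of analytic germs*
$$(Y,e)\times(\mathbb C^a,0)\simeq(X,0)\times(\mathbb C^b,0).$$
*Then there are ideals $\mathcal O(Y)=I_0\supset I_1\supset\cdots$ such that:*

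1. *each $I_j$ is stable by $D(Y)$,*
2. *$I_iI_j\subset I_{i+j}$, each $I_j$ is non-zero, and $\bigcap_jI_j=0$,*
3. *$I_1$ consists of the functions which vanish on the germ $\{0\}\times\mathbb C^b$.*

*Proof.* Set $\widehat R=\prod_iR_i$. The completed local ring of the product is $\widehat R[[y]]$, with $y=(y_1,\dots,y_b)$, and it contains $\mathcal O(Y)$. Let $J_j$ be the ideal of series with coefficients in $\prod_{i\ge j}R_i$, and set $I_j=J_j\cap\mathcal O(Y)$.

(i) An operator $P\in D(Y)$ extends to a continuous differential operator on $\widehat R[[y]]$, linear in the coordinates of $\mathbb C^a$. Fix multi-indices $\alpha,\beta$. The map which sends $r\in R$ to the coefficient of $y^\alpha$ in $P(y^\beta r)$ is a differential operator $R\to\widehat R$.

Its homogeneous components are differential operators $R\to R$, since the order may be tested by commutators with homogeneous elements. By (1.1), the components of negative degree vanish. Hence $P(y^\beta R_i)\subset J_i$, and $P(J_j)\subset J_j$ by continuity.

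(ii) It only remains to check that $I_j\ne0$. The cone $X$ is singular at $0$, since a graded polynomial ring does not satisfy (1.1). Therefore $I_1$ contains the ideal of the singular locus of $Y$, and $I_j\supset I_1^{\,j}\neq0$. ∎

## 2. Slices of dimension four

#### Polynomial matrices

Let $E$ be a vector space with basis $e^lv_i$ $(1\le i\le k,\ 0\le l<d_i)$, where $e$ is nilpotent with Jordan blocks of sizes $d_i$. Complete $e$ to an $\mathfrak{sl}_2$-triple $(e,h,f)$ with $hv_i=(1-d_i)v_i$, and set
$$S=e+\ker(\operatorname{ad}f)\subset\mathfrak{gl}(E).$$
The action $t\cdot x=t^2\,t^{-h}xt^{h}$ makes $S$ a cone with vertex $e$. Its $(i,j)$-block has $\min(d_i,d_j)$ coordinates, each of degree at least $|d_i-d_j|+2$.

Let $\mathcal P$ be the affine space of $k\times k$ matrices $M(z)$ over $\mathbb C[z]$ such that $M_{ii}$ is monic of degree $d_i$ and $\deg M_{ij}<\min(d_i,d_j)$ for $i\ne j$. We give the coefficient of $z^r$ in $M_{ij}$ the degree $d_i+d_j-2r$.

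For $x\in S$, let $G_x(z)_{ij}$ be the coefficient of $e^{d_i-1}v_i$ in $(z-x)^{-1}v_j$, and set $M_x=G_x^{-1}$. This is the quasi-determinant used in [D-K-V].

**Lemma 2.1.** *The map $x\mapsto M_x$ is a graded isomorphism $S\to\mathcal P$, and $\det M_x(z)=\det(z-x)$.*

*Proof.* (i) Consider the submatrix of $z-x$ obtained by deleting the columns indexed by the $e^{d_i-1}v_i$ and the rows indexed by the $v_i$. It is the sum of the isomorphism $-e$ and of terms which do not raise the $h$-weight. Hence its determinant is a non-zero constant, independent of $x$ and $z$.

The matrix $M_x$ is the Schur complement of this submatrix. It is thus polynomial in $x$ and $z$, and $\det M_x$ is a constant multiple of $\det(z-x)$. The constant is $1$, since $M_e=\operatorname{diag}(z^{d_i})$.

(ii) One has $M_{t\cdot x}(t^2z)_{ij}=t^{d_i+d_j}M_x(z)_{ij}$. In particular $(M_x)_{ii}$ is monic of degree $d_i$.

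Let $i\ne j$. The construction commutes with conjugation by block scalar matrices. So each monomial in a coefficient of $(M_x)_{ij}$ contains coordinates of a chain of blocks joining $i$ to $j$, and has degree at least $|d_i-d_j|+2$. This gives $\deg_z(M_x)_{ij}<\min(d_i,d_j)$.

(iii) The derivative of $(M_x)_{ij}$ at $e$ in the direction $y$ is
$$-\sum_{m,l}y_{(i,m),(j,l)}\,z^{m+d_j-1-l}.$$
For $r<\min(d_i,d_j)$, its coefficient of $z^r$ is $-\operatorname{tr}(yc_{ijr})$, where $c_{ijr}$ sends $e^mv_i$ to $e^{m+d_j-1-r}v_j$ and kills the other blocks.

The $c_{ijr}$ form a basis of $\ker(\operatorname{ad}e)$, which is dual to $\ker(\operatorname{ad}f)$ for the trace form. Hence the differential at $e$ is bijective. A graded map of positively graded affine spaces with this property is an isomorphism. ∎

Assume now that all $d_i$ have the same parity, and set $\varepsilon=(-1)^{d_i-1}$. The form
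$$\langle e^lv_i,e^mv_j\rangle=(-1)^l\,\delta_{ij}\,\delta_{l+m,d_i-1}$$
is $\varepsilon$-symmetric, and $e,h,f$ are skew for it. Since $G_x(z)_{ij}=\langle v_i,(z-x)^{-1}v_j\rangle$, the involution $x\mapsto-x^*$ of $S$ corresponds to $M(z)\mapsto-\varepsilon\,{}^tM(-z)$. Therefore:
$$x\in S\text{ is skew if and only if }M_x(z)=-\varepsilon\,{}^tM_x(-z).\tag{2.1}$$

#### The four families

Let $n\ge5$. We choose $e$, and define two integers $N$ and $\nu$, by the table below.

| type | $\mathfrak g$ | $(d_i)$ | $N$ | $\nu$ |
|---|---|---|---|---|
| $A$ | $\mathfrak{sl}_n$ | $(n-2,2)$ | $n$ | $1$ |
| $B$ | $\mathfrak{so}_{2n+1}$ | $(2n-3,3,1)$ | $2n$ | $2$ |
| $C$ | $\mathfrak{sp}_{2n}$ | $(2n-4,4)$ | $2n-2$ | $2$ |
| $D$ | $\mathfrak{so}_{2n}$ | $(2n-5,5)$ | $2n-4$ | $2$ |

Condition (0.1) is equivalent to $N\ge6\nu$.

Let $\mathbb O$ be the adjoint orbit of $e$, and let $X=S\cap\mathcal N$ with its reduced structure. The slice $S\cap\mathfrak g$ is transverse to $\mathbb O$ (see [Sl]), so
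$$(\mathcal N,e)\simeq(X,0)\times(\mathbb O,e).\tag{2.2}$$
Since $\mathcal N$ is normal [Ko], $X$ is normal at its vertex. Hence $X$ is irreducible, and it is a cone.

We write $F^-(z)=F(-z)$ for a polynomial $F$. By Lemma 2.1 and (2.1), $X$ has the following description, in which the entry $M_{11}=A$ is eliminated by Euclidean division.

*Type $A$.* Here $M=\begin{pmatrix}A&U\\-V&Q\end{pmatrix}$. Thus $X$ is the set of triples $(Q,U,V)$, with $Q$ monic quadratic and $\deg U,\deg V\le1$, such that
$$Q\mid z^N-UV.\tag{2.3}$$

*Types $C$ and $D$.* In type $C$ one has $M=\begin{pmatrix}A&W\\W^-&Q\end{pmatrix}$ with $A,Q$ even. In type $D$ one has $M=\begin{pmatrix}A&U\\-U^-&zQ\end{pmatrix}$ with $A$ odd and $Q$ even, and nilpotency forces $U=zW$. In both cases $X$ is the set of pairs $(Q,W)$, with $Q$ even monic of degree $4$ and $\deg W\le3$, such that
$$Q\mid z^{N+2}+WW^-.\tag{2.4}$$

*Type $B$.* Here
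$$M=\begin{pmatrix}A&U&b\\-U^-&z^3+qz&c\\-b&-c&z\end{pmatrix},\qquad \deg U\le2,\quad b,c,q\in\mathbb C .$$
Set $Q=z^4+qz^2+c^2$ and $W=zU+bc$. Expanding the determinant gives $z\det M=(zA+b^2)Q-WW^-$. Thus $X$ is the set of $(q,c,b,U)$ such that
$$Q\mid z^N-H,\qquad\text{where } H=(b^2Q-WW^-)/z^2\in\mathbb C[z^2].\tag{2.5}$$
When $c\ne0$, this is equivalent to (2.4).

#### Uniformization

On $\mathbb C^4$, with coordinates $s_1,t_1,s_2,t_2$ of degree $1$, set $a_i=s_it_i$ and
$$\Delta=a_1^\nu-a_2^\nu,\qquad\Omega=\{\Delta\neq0\},\qquad\Omega^\circ=\Omega\setminus\bigcup_i\{s_i=t_i=0\}.$$
We define a graded morphism $\varphi\colon\Omega\to X$ by $Q=(z^\nu-a_1^\nu)(z^\nu-a_2^\nu)$ and by the following interpolation conditions, where $\{i,j\}=\{1,2\}$.

- In type $A$: $U(a_i)=s_i^N$ and $V(a_i)=t_i^N$.
- In type $B$: $c=a_1a_2$, $\ U(a_i)+ba_j=s_i^N$ and $U(-a_i)-ba_j=t_i^N$.
- In types $C$ and $D$, writing $W=W_0(z^2)+zW_1(z^2)$: $\ W_0(a_i^2)=\frac12a_i(s_i^N-t_i^N)$ and $W_1(a_i^2)=\frac12(s_i^N+t_i^N)$.

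These linear systems are invertible on $\Omega$. When $\nu=2$, they give in all cases
$$W(a_i)=a_is_i^N,\qquad W(-a_i)=-a_it_i^N.\tag{2.6}$$

**Lemma 2.2.**

1. *The map $\varphi$ takes its values in $X$ and is étale on $\Omega^\circ$.*
2. *Let $\nu=2$ and $\iota(s_1,t_1,s_2,t_2)=(s_1,t_1,t_2,-s_2)$. There is a graded automorphism $\iota_X$ of $X$ with $\varphi\circ\iota=\iota_X\circ\varphi$.*

*Proof.* (i) In type $A$, order the two roots $a_i$ of $Q$ where they are distinct. This is an étale base change. By (2.3), it turns $X$ into an open subset of the product of two surfaces $S_iT_i=a_i^N$, where $S_i=U(a_i)$ and $T_i=V(a_i)$.

In type $B$, the map $(a_1,a_2)\mapsto(q,c)$ is étale where $a_1^2\neq a_2^2$. Set $S_i=U(a_i)+ba_j$ and $T_i=U(-a_i)-ba_j$. Then $H(a_i)=S_iT_i$, so (2.5) gives the same product.

In types $C$ and $D$, order the roots $y_i$ of $Q$ as a polynomial in $y=z^2$. By (2.4) we obtain the product of two surfaces $W_0^2-yW_1^2+y^{N/2+1}=0$.

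On each factor, our formulas give the quotient map of $\mathbb C^2$ by a cyclic or binary dihedral subgroup of $SL_2$. This map is étale outside the origin.

(ii) Here $N$ is even. Take $\iota_X=\mathrm{id}$ in types $C$ and $D$, and $(b,c)\mapsto(-b,-c)$ in type $B$. ∎

#### Charts along the discriminant

Let $\zeta^N=1$. We introduce local coordinates $(\lambda,\mu,u,w)$ on $\mathbb C^4$, with $\lambda\mu\neq0$, by setting $w'=w-u$ and
$$s_1=\zeta\lambda(1+w),\quad s_2=\lambda(1-w),\quad t_1=\mu(1-w'),\quad t_2=\zeta\mu(1+w').\tag{2.7}$$
Then $a_1-a_2=2\zeta\lambda\mu u$ and $a_1+a_2=2\zeta\lambda\mu(1-ww')$.

**Lemma 2.3.** *Let $\lambda_0,\mu_0\in\mathbb C^\times$ and $\rho_0\in\mathbb C$. There is a biholomorphism $\psi$ from a neighborhood of $(\lambda_0,\mu_0,0,\rho_0)$ in $\mathbb C^4$ onto an open subset of $X$ such that, for $u\ne0$,*
$$\varphi(\lambda,\mu,u,\rho u)=\psi(\lambda,\mu,u^2,\rho).$$

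*Proof.* (i) Consider pairs $(Q_+,U_+)$, with $Q_+$ monic quadratic and $\deg U_+\le1$, near a pair for which $Q_+=(z-a)^2$, $a\ne0$ and $U_+(a)\neq0$. Both $z$ and $U_+$ are invertible modulo $Q_+$. To such a pair we attach a point of $X$.

In type $A$, take $Q=Q_+$, $U=U_+$ and $V\equiv z^NU_+^{-1}\bmod Q_+$.

In the other types, take $Q=Q_+Q_+^-$. Since the two factors are coprime, there is a unique $W$ of degree at most $3$ with
$$W\equiv zU_+,\qquad W^-\equiv-z^{N+1}U_+^{-1}\pmod{Q_+}.$$
In type $B$, set moreover $c=Q_+(0)$, $b=W(0)/c$ and $U=(W-W(0))/z$.

By (2.3) and (2.4), this is a local isomorphism onto $X$. Its inverse recovers $Q_+$ as the factor of $Q$ whose roots are near $a$.

(ii) By (2.6), $\varphi$ is given in this chart by $Q_+=(z-a_1)(z-a_2)$ and $U_+(a_i)=s_i^N$. Put $v=u^2$ and $w=\rho u$. The following four functions are coordinates on the space of pairs:
$$\frac{a_1+a_2}2=\zeta\lambda\mu\bigl(1-\rho(\rho-1)v\bigr),\qquad (a_1-a_2)^2=4\zeta^2\lambda^2\mu^2v,$$
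$$\frac{s_1^N+s_2^N}2=\lambda^N+O(v),\qquad\frac{s_1^N-s_2^N}{a_1-a_2}=\frac{N\lambda^{N-1}}{\zeta\mu}\,\rho+O(v).$$
They are even in $u$, hence polynomial in $v$ and $\rho$. Their Jacobian with respect to $(\lambda,\mu,v,\rho)$ is invertible along $v=0$. ∎

## 3. Operators of negative degree

**Theorem 3.1.** *If $N\ge6\nu$, the cone $X$ satisfies (1.1).*

We identify $\mathbb C^4$ with the space of matrices
$$g=\begin{pmatrix}s_1&t_2\\s_2&t_1\end{pmatrix},\qquad\det g=a_1-a_2 .$$
The left-invariant vector fields $g\mapsto gE_{ij}$ are regular on $\mathbb C^4$, have degree $0$, and form a frame where $\det g\ne0$. Dually, we write a covector at $g\in GL_2$ as $\operatorname{tr}(\Lambda g^{-1}dg)$, with $\Lambda$ a $2\times2$ matrix.

Let $P\ne0$ be a differential operator on $X$ of degree $d$. By Lemma 2.2, it pulls back to a non-zero operator on $\Omega^\circ$. Its principal symbol extends to $T^*\Omega$, since $\Omega\setminus\Omega^\circ$ has codimension $2$. We obtain a non-zero element
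$$\sigma(g,\Lambda)\in\mathbb C[g,\Lambda][\Delta^{-1}],$$
homogeneous of degree $d$ in $g$. Let $m(P)\in\mathbb Z$ be the order of its pole along $\det g=0$.

When $\nu=2$, let $P^\iota$ be the conjugate of $P$ by $\iota_X$. It also has degree $d$. Exchanging the two operators if necessary, we assume that $m(P)\ge m(P^\iota)$. We set
$$m=m(P),\qquad F=\Delta^m\sigma.$$
The theorem will follow from two lemmas.

**Lemma 3.2.** *The function $F$ is a polynomial, homogeneous of degree $d+2\nu m$ in $g$, and not divisible by $\det g$.*

*Proof.* We only have to check, for $\nu=2$, that $F$ has no pole along $a_1+a_2=0$. The left-invariant fields are regular on $\mathbb C^4$ and $m\ge m(P^\iota)$. So the symbol of $P^\iota$, multiplied by $(a_1-a_2)^m$, is a symmetric tensor which is regular at the generic point of $a_1=a_2$.

Applying $\iota$, we find that $(a_1+a_2)^m\sigma$ is regular at the generic point of $a_1+a_2=0$. The left-invariant fields form a frame at that point, so the coefficients of this tensor are regular there. ∎

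Choose $(\lambda,\mu,\Lambda)$ general, and set
$$B(x_1,x_2)=F\left(\begin{pmatrix}x_1\\x_2\end{pmatrix}\begin{pmatrix}\lambda&\mu\end{pmatrix},\ \Lambda\right).$$
Since $F$ does not vanish identically on $\det g=0$, this is a non-zero binary form of degree $d+2\nu m$.

**Lemma 3.3.** *Assume $m>0$. For each $N$-th root of unity $\zeta$, the form $B$ vanishes at $[\zeta:1]$ to order at least $m/3$.*

*Proof.* (i) In the coordinates (2.7) one has
$$g=\begin{pmatrix}\zeta&\zeta\\-1&1\end{pmatrix}\begin{pmatrix}w&w'\\1&1\end{pmatrix}\begin{pmatrix}\lambda&0\\0&\mu\end{pmatrix},
\qquad
g^{-1}dg=\begin{pmatrix}\dfrac{d\lambda}\lambda+\dfrac{dw}u&\dfrac\mu\lambda\dfrac{dw'}u\\[2ex]-\dfrac\lambda\mu\dfrac{dw}u&\dfrac{d\mu}\mu-\dfrac{dw'}u\end{pmatrix}.$$
As $dw'=dw-du$, it follows that
$$\operatorname{tr}(\Lambda g^{-1}dg)=\xi_1\frac{d\lambda}\lambda+\xi_2\frac{d\mu}\mu+\xi_3\frac{dw}u+\xi_4\frac{du}u .$$
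The $\xi_i$ depend only on $(\lambda,\mu,\Lambda)$, and $\xi_3\neq0$ by generality. In the coordinates $v=u^2$ and $\rho=w/u$, this covector becomes
$$\xi_1\frac{d\lambda}\lambda+\xi_2\frac{d\mu}\mu+\xi_3\,d\rho+\frac{\xi_4+\rho\,\xi_3}{2v}\,dv.\tag{3.1}$$

(ii) Keep $(\lambda,\mu,\Lambda)$ fixed and set $\rho_0=-\xi_4/\xi_3$. For $\gamma\in\mathbb C$, let $u$ tend to $0$ along the arc
$$w=\rho_0u+\gamma u^3 .$$
Then $\rho=\rho_0+\gamma v$, and the last coefficient in (3.1) is the constant $\gamma\xi_3/2$. By Lemma 2.3, the corresponding covectors converge in the cotangent bundle of the smooth locus of $X$. The symbol of $P$ is holomorphic on that bundle, so $\sigma$ is bounded along the arc. Since $\Delta=O(u)$, we get $F=O(u^m)$.

(iii) Write $F=\sum_{i,j}f_{ij}\,u^i(w-\rho_0u)^j$. By (ii),
$$\sum_{i,j}f_{ij}\,\gamma^ju^{i+3j}=O(u^m)\qquad\text{for every }\gamma\in\mathbb C.$$
Hence $f_{ij}=0$ when $i+3j<m$. Setting $u=0$, we find that
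$$B\bigl(\zeta(1+w),\,1-w\bigr)=\sum_jf_{0j}w^j$$
vanishes at $w=0$ to order at least $m/3$. ∎

*Proof of Theorem 3.1.* If $m\le0$, Lemma 3.2 gives $d\ge-2\nu m\ge0$. If $m>0$, we count the zeros of $B$ by Lemma 3.3 and obtain $d+2\nu m\ge Nm/3$. Therefore $d\ge(N-6\nu)m/3\ge0$. ∎

## 4. Main theorem

In this section, until Corollary 4.4, $\mathfrak g$ is one of the Lie algebras (0.1) and $\mathbb O$ is the orbit chosen in Section 2.

**Theorem 4.1.** *There is a decreasing sequence of non-zero ideals $\{I_j\}_{j\ge0}$ of $\mathcal O(\mathcal N)$, each stable by $D(\mathcal N)$, such that $I_1$ is the ideal of $\overline{\mathbb O}$, $\ I_iI_j\subset I_{i+j}$, and $\bigcap_jI_j=0$. In particular, $\mathcal N$ is not $D$-simple.*

*Proof.* By Theorem 3.1 and (2.2), we may apply Proposition 1.1. ∎

**Corollary 4.2.**

1. *The $D(\mathcal N)$-module $\mathcal O(\mathcal N)$ has infinite length, and $D(\mathcal N)$ has an infinite strictly decreasing chain of two-sided ideals.*
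2. *Let $f\ne0$ vanish on $\mathbb O$. There is no identity $P(s)f^{s+1}=b(s)f^s$ with $P(s)\in D(\mathcal N)[s]$ and $0\ne b(s)\in\mathbb C[s]$.*
3. *There is no morphism $Z\to\mathcal N$, with $Z$ smooth, connected and affine, for which $\mathcal O(\mathcal N)\to\mathcal O(Z)$ splits as a map of $\mathcal O(\mathcal N)$-modules. In particular, $\mathcal N$ is not the quotient of such a $Z$ by a reductive group.*

*Proof.* (i) The sequence $\{I_j\}$ is not stationary. The annihilator of $\mathcal O(\mathcal N)/I_j$ in $D(\mathcal N)$ is a two-sided ideal whose intersection with $\mathcal O(\mathcal N)$ is $I_j$.

(ii) Choose an integer $s>0$ with $b(s)\neq0$, and let $j$ be maximal with $f^s\in I_j$. Then $f^{s+1}\in I_{j+1}$, and the identity would give $f^s\in I_{j+1}$.

(iii) We use the argument of [Sm]. Let $r$ be a splitting and let $0\ne f\in I_1$. Choose $P\in D(Z)$ with $Pf=1$. The restriction of $r\circ P$ to $\mathcal O(\mathcal N)$ is a differential operator sending $f$ to $1$, which contradicts the stability of $I_1$. ∎

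#### Star products

Let $U_\chi$ be the quotient of $U(\mathfrak g)$ defined by a central character $\chi$. By [Ko], there exist isomorphisms of $\mathfrak g$-modules $\theta\colon\mathcal O(\mathcal N)\to U_\chi$. Each of them transports the product of $U_\chi$ to $\mathcal O(\mathcal N)$. For $x\in\mathfrak g$, we denote by $L_x$ the operator $f\mapsto\theta^{-1}(x\,\theta(f))$. A preferred choice of $\theta$ is studied in [Br].

On the minimal orbits treated in [A-B], the analogous operators become differential after multiplication by a polynomial in the Euler operator. On $\mathcal N$ this fails, even if one allows much more general denominators.

**Corollary 4.3.** *For any $\chi$ and $\theta$, there is an $x\in\mathfrak g$ such that $L_x$ cannot be written as $T^{-1}P$ with $P,T\in D(\mathcal N)$ and $T$ injective of degree $0$.*

*Proof.* Such a $T$ is locally finite, hence bijective on every subspace which it preserves. Thus $T^{-1}P$ preserves each $I_j$.

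If all $L_x$ were of this form, each $\theta(I_j)$ would be a left ideal of $U_\chi$. It is also stable by the adjoint action, since $\mathfrak g$ acts on $\mathcal N$ by vector fields. So it would be a two-sided ideal. But $U_\chi$ has finite length as a bimodule over itself [B-G], whereas $\{I_j\}$ is not stationary. ∎

#### Other orbit closures

**Corollary 4.4.** *Let $\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$ be a partition, completed by zeros, with $\lambda_i-\lambda_{i+1}\ge6$ for some $i$. Let $Y$ be the closure of the conjugacy class of nilpotent matrices of Jordan type $\lambda$. Then $\mathcal O(Y)$ has infinite length over $D(Y)$.*

*Proof.* Set $N=\lambda_i-\lambda_{i+1}$, and let $\mu$ be obtained from $\lambda$ by moving two boxes from row $i$ to row $i+1$. By [K-P], erasing initial rows and columns common to $\lambda$ and $\mu$ does not change the singularity of $Y$ along the class of type $\mu$, up to smooth factors.

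Erasing $i-1$ rows and $\lambda_{i+1}$ columns leaves the partitions $(N)$ and $(N-2,2)$. The result follows from Theorem 3.1 and Proposition 1.1. ∎

**Remark 4.5.** Some restriction on the rank is necessary. For $\mathfrak{sl}_2$ one has $\mathcal N=\mathbb C^2/\{\pm1\}$. For $\mathfrak{sl}_3$, the cone $\mathcal N$ is the quotient of the closure of the minimal orbit of $G_2$ by a group of order $3$ [B-K], and that closure is $D$-simple [L-S2]. By the argument of Corollary 4.2 (iii), both nilpotent cones are $D$-simple.

Our method does not decide the types $A_3$, $A_4$, $B_2,\dots,B_5$, $C_3,\dots,C_6$, $D_4,\dots,D_7$, nor the five exceptional types.
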